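\documentclass[aps,amssymb]{revtex4}

\usepackage{amsmath,amssymb,mathrsfs}
\usepackage[shortlabels]{enumitem}
\usepackage{hyperref}

\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\I}{\mathcal{I}}
\newcommand{\W}{\mathcal{W}}
\newcommand{\rd}{{\rm d}}
\newcommand{\re}{\operatorname{Re}}
\allowdisplaybreaks

\begin{document}

\title{Multiple-SLE$_\kappa$ connectivity weights from integrals along vertical lines}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Flores, Simmons, and Kleban found Coulomb gas formulas for the multiple-SLE$_\kappa$ connectivity weights, or pure partition functions, of rectangles, hexagons, and octagons, and for the rainbow weights of all polygons. We give a short proof of these formulas for every $\kappa\in(0,8)$. We send one marked point to infinity and integrate each screening variable along a vertical line. Such integrals converge absolutely throughout this range of $\kappa$, and the limits that define the weights send them to products of $q$-integers. Each weight in question turns out to be a single integral of this kind, so it has no poles in $\kappa$. Cauchy's theorem then recovers the original formulas. The same argument gives every connectivity weight of every polygon as a combination of these integrals, with coefficients that are integer polynomials in the O$(n)$ fugacity.
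\end{abstract}

\maketitle

\section{Introduction}\label{intro}

In a multiple Schramm-L\"owner evolution (multiple SLE$_\kappa$), curves grow from $2N$ boundary points of a planar domain and join in a noncrossing pairing. Attached to each pairing is a special function, called its \emph{connectivity weight} or \emph{pure partition function} \cite{bbk,fk4,kp}. The best-known example is Cardy's crossing formula for percolation, where $N=2$ and $\kappa=6$. Flores, Simmons, and Kleban \cite{fsk} obtained explicit formulas for all weights with $N\le4$ and for the ``rainbow'' weights with arbitrary $N$. This article gives a simpler proof of their result. We first recall the definition of the weights, then state the result and compare the available methods.

Let $\kappa\in(0,8)$ and $h=(6-\kappa)/2\kappa$. We denote by $\mathcal S_N$ the space of real-valued functions $F$ of $x_1<x_2<\dots<x_{2N}$ that satisfy the null-state equations and conformal Ward identities
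\begin{gather}
\label{null}\Bigg[\frac\kappa4\partial_j^2+\sum_{k\ne j}\bigg(\frac{\partial_k}{x_k-x_j}-\frac h{(x_k-x_j)^2}\bigg)\Bigg]F=0,\quad j\in\{1,\dots,2N\},\\
\label{ward}\sum_k\partial_kF=\sum_k(x_k\partial_k+h)F=\sum_k(x_k^2\partial_k+2hx_k)F=0,
\end{gather}
and that obey, for some constants $C$ and $p$, the bound
\be\label{power}|F|\le C\Delta^p,\qquad\Delta:=\prod_{j<k}\max\{x_k-x_j,(x_k-x_j)^{-1}\}.\ee
Two neighboring points may be removed by one of the limits
\be\label{lims}\lim_{x_{j+1}\to x_j}(x_{j+1}-x_j)^{2h}F,\qquad\lim_{R\to\infty}(2R)^{2h}F(-R,x_2,\dots,x_{2N-1},R).\ee
The definition of the weights rests on two theorems of Flores and Kleban \cite{fk1,fk2}.
\begin{enumerate}
\item\label{fact1} For $F\in\mathcal S_N$, the limits (\ref{lims}) exist and lie in $\mathcal S_{N-1}$. A succession of $N$ such limits joins the points in a noncrossing pairing $\varsigma$, and the resulting number $\mathscr L_\varsigma F$ depends only on $F$ and $\varsigma$.
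\item\label{fact2} If $F\in\mathcal S_N$ and $\mathscr L_\varsigma F=0$ for every $\varsigma$, then $F=0$.
\end{enumerate}
The connectivity weight of a pairing $\vartheta$ is the function $\Pi_\vartheta\in\mathcal S_N$, unique by item \ref{fact2}, with
\be\label{dual}\mathscr L_\varsigma\Pi_\vartheta=\delta_{\varsigma,\vartheta}\quad\text{for all }\varsigma.\ee
Items \ref{fact1} and \ref{fact2} are also the starting point of \cite{fsk}, and they are the only results on this system that we assume. In particular, we do not assume that the weights exist or that they depend continuously on $\kappa$.

The main result of \cite{fsk}, which we prove here, is the following.
\begin{enumerate}[I.]
\item\label{main1} For every $\kappa\in(0,8)$, the weights with $N\le4$ are given, up to rotation of the pairing, by (\ref{one}), (\ref{rect}), (\ref{hex1}), (\ref{hex2}), (\ref{oct2}), (\ref{oct3}), and (\ref{oct1}). The rainbow weight with any $N\ge2$ is given by (\ref{rain}). The integrals over real intervals in these formulas converge for $\kappa\in(4,8)$, and elsewhere the formulas are understood by analytic continuation in $\kappa$.
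\item\label{main2} All singularities of these formulas in the strip $0<\re\kappa<8$ are removable.
\end{enumerate}
(Ref.\ \cite{fsk} also studies logarithmic expansions at special values of $\kappa$. We do not revisit that topic.)

The proof in \cite{fsk} chooses nested Pochhammer contours for each weight and decomposes them into segments. It then computes (\ref{dual}) from a case-by-case asymptotic analysis carried out in \cite{fk3}. Analyticity in $\kappa$ is taken from \cite{fk3,fk4}, and the cancellation of poles is checked again for each formula. Several other routes to the weights are known. Kyt\"ol\"a and Peltola \cite{kp,kp2} construct them for all $N$ and irrational $\kappa$ with a quantum group; see \cite{hpw} for the rainbow case. Feng, Liu, Peltola, and Wu \cite{flpw} treat all $\kappa\in(0,8)$, relate the weights to Coulomb gas integrals through the meander matrix, and prove real-analyticity in $\kappa$. Zhan \cite{zhan} obtains hypergeometric series for $N=3$. Chen, Huang, and Wu \cite{chw} recover $\dim\mathcal S_N$ from a first-order system, and they solve a deformation of (\ref{null}) by Coulomb gas integrals.

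Our simplification comes from the choice of contours. After sending one point to infinity, we integrate along vertical lines that pass between the others. These lines stay away from the marked points, so nothing needs to be regularized, and one application of dominated convergence computes all of the limits (\ref{lims}). The remaining work is to multiply out a few linear polynomials.

Several ingredients are borrowed. The integrand is that of Dotsenko and Fateev \cite{df}. Our check of the differential equations adapts the total-derivative identities of Dub\'edat \cite{dub} (see also \cite{kp2}). A vertical line is a loop based at infinity, and loops with a common base point, together with the $q$-factorials that come from reordering them, appear in \cite{fw,kp2}. A triangular relation between the weights and a different family of integrals, the conformal blocks, is found in \cite{kkp} for generic $\kappa$. To our knowledge, the product formula (\ref{product}) and the resulting expressions for the weights are new.

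Sections \ref{lines}--\ref{fold} set up the method, and sections \ref{rectsec}--\ref{rainsec} apply it to each weight. Section \ref{summary} collects the results. Appendix \ref{pde} verifies the differential equations, and appendix \ref{strip} treats non-real $\kappa$.

\section{Analysis}\label{analysis}

We use the parameter $a=4/\kappa$, so that $\kappa\in(0,8)$ means $a>1/2$, and $h=3a/4-1/2$. We also set
\be q=e^{i\pi a},\qquad[k]=\frac{\sin k\pi a}{\sin\pi a},\qquad n=-2\cos\pi a=-[2],\qquad D=n^2-2.\ee
Each $[k]$ is an integer polynomial in the fugacity $n$. For example, $[3]=n^2-1$, $[4]=[2]D$, and $[5]=n^4-3n^2+1$. Two normalizing constants occur,
\be\label{BK}B=\int_{\mathbb R}\frac{\rd\tau}{(1/4+\tau^2)^a}=\frac{2\pi\,\Gamma(2a-1)}{\Gamma(a)^2},\qquad K=n\,\frac{\Gamma(2-2a)}{\Gamma(1-a)^2}=\frac{2\sin\pi a}B,\ee
where the last equality is the reflection formula. The constant $B$ is holomorphic and nonzero for $\re a>1/2$.

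The formulas of \cite{fsk} single out one point $x_c$ and are built from
\be\label{QPhi}Q=\prod_{\substack{j<k\\j,k\ne c}}(x_k-x_j)^{a/2}\prod_{k\ne c}|x_c-x_k|^{-2h},\qquad\Phi=\prod_{r=1}^{N-1}\bigg(|x_c-v_r|^{3a-2}\prod_{l\ne c}|x_l-v_r|^{-a}\bigg)\prod_{r<s}|v_r-v_s|^{2a}.\ee
For $c=2N-1$, we abbreviate
\be\label{Idef}\I_{j_1\dots j_{N-1}}=K^{N-1}Q\int\Phi\,\rd v_1\cdots\rd v_{N-1},\qquad v_r\in[x_{j_r},x_{j_r+1}],\ee
where two variables in the same interval are integrated in one fixed order only. Thus $\I$ is the integral called $I$ in \cite{fsk}, multiplied by the prefactor common to all of the formulas.

\subsection{Integrals along vertical lines}\label{lines}

Fix any $c$, and send $x_c$ to infinity by setting $y_j=1/(x_c-x_j)$ and $u_r=1/(x_c-v_r)$. We read the labels $j\ne c$ modulo $2N$ in the range $c-2N<j<c$, so that $y_j$ increases with $j$. \emph{Gap} $j$ is the interval $(y_j,y_{j+1})$, where $y_{c-2N}=-\infty$ and $y_c=+\infty$. It is the image of the boundary interval from $x_j$ to $x_{j+1}$.

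Give each of the $2N-1$ points $y_j$ the \emph{charge} $1$, and each of the $N-1$ variables $u_r$ the charge $-2$. List all of them as $z_k$, with charges $e_k$. Whenever their real parts are distinct, we define, with principal branches,
\be\label{fdef}f=\prod_{\re z_k<\re z_l}(z_l-z_k)^{ae_ke_l/2},\qquad Y=\prod_j|y_j|^{2h}.\ee
The function $f$ is symmetric in the $u_r$. For real variables, the identity $|x_j-x_k|=|y_j-y_k|/|y_jy_k|$ and its analogues for the $v_r$ give
\be\label{change}Q\,\Phi\,\rd v_1\cdots\rd v_{N-1}=Yf\,\rd u_1\cdots\rd u_{N-1}.\ee

Now choose distinct real numbers $s_1,\dots,s_{N-1}$, with $s_r$ in gap $j_r$, and put $u_r=s_r+it_r$. We define
\be\label{Vdef}V=B^{1-N}\int_{\mathbb R^{N-1}}f\,\rd t_1\cdots\rd t_{N-1},\qquad\F(L_{j_1}L_{j_2}\cdots L_{j_{N-1}})=YV.\ee
Here the $L_j$ are commuting symbols, and $L_j$ stands for a line through gap $j$. We extend $\F$ linearly to homogeneous polynomials of degree $N-1$.

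To see that (\ref{Vdef}) converges, write $\langle t\rangle=1+|t|$. Place each line in the middle third of its gap, or at a distance between one and two from the endpoint if the gap is unbounded. All $|y_j|^{\pm1}$ and $|y_j-y_k|^{\pm1}$ are at most $\Delta$, so $|u_r-y_j|\ge\langle t_r\rangle/C\Delta$ and $|u_r-u_s|\le C\Delta\langle t_r\rangle\langle t_s\rangle$. Because $2(N-2)-(2N-1)=-3$, we obtain
\be\label{bound}|f|\le C\Delta^p\prod_r\langle t_r\rangle^{-3\re a},\ee
locally uniformly for $\re a>1/2$. The same decay in $t$ holds for any position of the lines. By Cauchy's theorem and the symmetry of $f$, the integral therefore depends only on the number of lines in each gap, as our notation requires.

It also follows that $\F$ is holomorphic in $a$ for $\re a>1/2$ and obeys (\ref{power}). For real $a$, the substitution $t\mapsto-t$ shows that $\F$ is real. Appendix \ref{pde} verifies (\ref{null}, \ref{ward}) by integration by parts. Hence
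\be\F(L_{j_1}\cdots L_{j_{N-1}})\in\mathcal S_N\quad\text{for all }\kappa\in(0,8).\ee

\subsection{The limits of these integrals}\label{limits}

Let $a>1/2$, and suppose that a bounded gap $j$ holds $k$ lines. Let $V'$ be the integral (\ref{Vdef}) that remains when we delete $y_j$, $y_{j+1}$, and one of these lines. We claim that
\be\label{collide}\epsilon^{2h}V\longrightarrow[k]\,V'\quad\text{as }y_j,y_{j+1}\to\xi\in(y_{j-1},y_{j+2}),\qquad\epsilon:=y_{j+1}-y_j,\ee
where the right side is zero if $k=0$.

To prove this, keep the lines of the other gaps fixed and away from $\xi$. If $k=0$, then $V=O(\epsilon^{a/2})$, and the claim follows from $2h+a/2=2a-1>0$. If $k\ge1$, label the variables in gap $j$ as $u_1,\dots,u_k$ from left to right, and slide their lines to the midpoint of the gap. For $r<s\le k$, the factor $(u_s-u_r)^{2a}$ becomes $q^{\operatorname{sgn}(t_s-t_r)}|t_s-t_r|^{2a}$. Let $\tilde f$ be the integrand without these phases, which is symmetric in $t_1,\dots,t_k$. The sum of the phases over all permutations $\sigma$ of these variables is $\sum_\sigma q^{k(k-1)/2-2\operatorname{inv}\sigma}=[k]!:=[1][2]\cdots[k]$. Therefore
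\be\label{ordered}V=[k]!\,B^{1-N}\int_{|t_1|<\dots<|t_k|}\tilde f\,\rd t,\qquad\tilde f=\epsilon^{a/2}\,(\epsilon^2/4+t_1^2)^{-a}\,E\,\tilde f'.\ee
Here $\tilde f'$ collects the factors that involve none of $y_j,y_{j+1},u_1$, and $E$ collects those that couple one of these three points to some other point.

The factor $E$ is bounded. Indeed, a variable $u_r$ with $2\le r\le k$ contributes $|t_r-t_1|^{2a}(\epsilon^2/4+t_r^2)^{-a}\le4^a$. Each of the at most $N-2$ variables in other gaps contributes $O(\langle t_1\rangle^{2a})$, and each of the $2N-3$ other points $y_l$ contributes $O(\langle t_1\rangle^{-a})$. Now substitute $t_1=\epsilon\tau$. All powers of $\epsilon$ in $\epsilon^{2h}V$ cancel, since $2h+a/2+1-2a=0$. Moreover $E\to1$ almost everywhere, because $y_j,y_{j+1},u_1$ tend to $\xi$ and have total charge zero. The integrand is dominated by $C(1/4+\tau^2)^{-a}\prod_{r\ge2}\langle t_r\rangle^{-3a}$. In the limit, the $\tau$ integral gives $B$, and what remains is (\ref{ordered}) for $V'$ with $[k]!$ in place of $[k-1]!$. This proves (\ref{collide}).

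Next we compute $\mathscr L_\varsigma\F$. Drop from $\varsigma$ the arc that ends at $x_c$. This leaves $N-1$ noncrossing arcs $\{i<j\}$ among the points $y_j$, and none of them encloses the unpaired point. From now on, ``arc'' refers to these. We contract them from the inside out. Because $|x_i-x_j|\,|y_iy_j|=|y_i-y_j|$, each step is both a limit (\ref{collide}) on $V$ and a limit (\ref{lims}) on $\F$; it is the second limit in (\ref{lims}) when $y_i<0<y_j$. At the end we have $V=1$, and the last limit gives one. When the arc $\{i<j\}$ is contracted, each of the $(j-i-1)/2$ arcs inside it has already used up one line. Hence
\be\label{product}\mathscr L_\varsigma\,\F\Big(\prod_lL_l^{m_l}\Big)=\prod_{\{i<j\}\in\varsigma}\Big[m_i+m_{i+1}+\dots+m_{j-1}-\frac{j-i-1}2\Big].\ee
(If some step finds no line, then both sides vanish.)

We say that $\varsigma$ \emph{fits} a monomial if the lines can be matched one-to-one with the arcs so that each line passes between the endpoints of its arc. The derivation of (\ref{product}) shows that $\mathscr L_\varsigma\F=0$ unless $\varsigma$ fits. To each pairing $\vartheta$ we associate the monomial
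\be L_\vartheta=\prod_{\{i<j\}\in\vartheta}L_{j-1},\qquad\text{for which (\ref{product}) gives}\quad\mathscr L_\vartheta\F(L_\vartheta)=1.\ee
Thus $\F(L_\vartheta)=\Pi_\vartheta$ whenever no other pairing fits $L_\vartheta$. We need three simple observations.
\begin{enumerate}[(a),ref=\alph*]
\item\label{zero} \emph{If $k$ lines lie to the left of the $k$th point from the left, or to the right of the $k$th point from the right, then $\F=0$.} Distinct arcs have distinct endpoints, so no pairing fits, and item \ref{fact2} applies.
\item\label{short} \emph{If every arc of $\vartheta$ joins neighboring points, then $\F(L_\vartheta)=\Pi_\vartheta$.} A pairing that fits has an arc joining neighbors. A line passes under this arc, so it belongs to $\vartheta$. Delete the arc and the line, and repeat.
\item\label{tri} \emph{If $\varsigma\ne\vartheta$ fits $L_\vartheta$, then the right endpoints of $\varsigma$ have a larger sum than those of $\vartheta$.} The line $L_{j-1}$ is matched with an arc that ends at $j$ or beyond. Equal sums would therefore force equal sets of right endpoints, and this set determines the pairing.
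\end{enumerate}

By item (\ref{tri}), the matrix $M_{\vartheta,\varsigma}=\mathscr L_\varsigma\F(L_\vartheta)$ is triangular with unit diagonal. Its entries, given by (\ref{product}), lie in $\mathbb Z[n]$, and so do those of its inverse. Consequently all connectivity weights exist for all $N$ and $\kappa\in(0,8)$, and
\be\label{allN}\Pi_\vartheta=\sum_\varsigma(M^{-1})_{\vartheta,\varsigma}\,\F(L_\varsigma).\ee
Shifting all labels, including $c$, by one leaves (\ref{product}) unchanged and rotates the pairing. It therefore suffices to treat one pairing in each rotation class.

\subsection{From real intervals to vertical lines}\label{fold}

In this subsection $\kappa\in(4,8)$, that is, $1/2<a<1$. We have $|f|\le C\prod_r\big(\langle u_r\rangle^{2a(N-2)}\prod_j|u_r-y_j|^{-a}\big)$, and each factor is integrable along both the real axis and our lines. We may therefore convert one variable at a time, in any order.

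Fix all variables but one, called $u$. Let $\theta(s,s')$ be the total charge of the other points with real part in $(s,s')$, and put
\be H_\pm(s)=B^{-1}\int_0^\infty f\big|_{u=s\pm it}\,\rd t,\qquad\Lambda(s)=H_+(s)+H_-(s).\ee
Thus $\Lambda(s)$ is the integral along the line through $s$, normalized as in (\ref{Vdef}). Suppose that all of the other points in the strip $s\le\re z\le s'$ are real and differ from $s$ and $s'$. Continuing $f$ from left to right above a real point of charge $e$ produces the phase $q^e$, and continuing below it produces $q^{-e}$. Hence $q^{\pm\theta(s,\re u)}f$ is holomorphic in the upper and lower half of the strip respectively. We apply Cauchy's theorem to both halves and subtract. With $k=\theta(s,s')$ and (\ref{BK}), the result is
\be\label{cauchy}K\int_s^{s'}[\theta(s,u)]\,f\,\rd u=\Lambda(s)-q^kH_+(s')-q^{-k}H_-(s').\ee
In the same way, for a strip from $s'$ to $s''$ with $l=\theta(s',s'')$,
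\be\label{cauchy2}K\int_{s'}^{s''}[\theta(u,s'')]\,f\,\rd u=\Lambda(s'')-q^{-l}H_+(s')-q^lH_-(s').\ee
Because $f=O(|u|^{-3a})$, the terms $H_\pm(s')$ vanish as $s'\to\pm\infty$. This gives our first rule,
\be\label{ray}K\int_s^\infty[\theta(s,u)]\,f\,\rd u=\Lambda(s),\qquad K\int_{-\infty}^s[\theta(u,s)]\,f\,\rd u=\Lambda(s).\ee
Combining (\ref{cauchy}) and (\ref{cauchy2}) by means of $[l]q^{\pm k}+[k]q^{\mp l}=[k+l]$ gives the second,
\be\label{tent}K\,[l]\int_s^{s'}[\theta(s,u)]\,f\,\rd u+K\,[k]\int_{s'}^{s''}[\theta(u,s'')]\,f\,\rd u=[l]\Lambda(s)-[k+l]\Lambda(s')+[k]\Lambda(s'').\ee
Both rules require only that no line already introduced crosses the range of integration. Whenever a gap at an end of this range contains such a line, we place the endpoint so as to exclude it.

In sections \ref{rectsec}--\ref{octsec} we take $c=2N-1$. The points are then $y_0<y_1<\dots<y_{2N-2}$, where $y_0$ is the image of $x_{2N}$. Every integral $\I$ there has one variable in $[x_{2N-1},x_{2N}]$, which is the gap $(-\infty,y_0)$. We convert this variable last, and (\ref{ray}) turns it into $L_0$. Likewise, a single variable in $(y_{2N-2},\infty)$ turns into $L_{2N-3}$.

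Each formula below is thereby identified, for $\kappa\in(4,8)$ away from the zeros of its denominators, with one integral $\F(L_\vartheta)$. That integral is holomorphic for $\re a>1/2$, and it equals $\Pi_\vartheta$ for every $\kappa\in(0,8)$. So the identification proves item \ref{main1} for the formula, and it also shows that the formula has only removable singularities on $(0,8)$.

\subsection{The SLE$_\kappa$ and rectangle connectivity weights ($N=1,2$)}\label{rectsec}

For $N=1$ there are no integrations, and
\be\label{one}\Pi_1=\F(1)=(x_2-x_1)^{-2h}.\ee
For $N=2$, the weight of the pairing $(14)(23)$ is
\be\label{rect}\Pi_1=\I_3.\ee
Indeed, $\I_3=\F(L_0)$ by (\ref{ray}), and item (\ref{short}) applies. The substitution $u=y_0-(y_1-y_0)w/(1-w)$ turns $\I_3$ into Euler's integral and gives the familiar form
\be\Pi_1=\frac{\Gamma(a)\Gamma(3a-1)}{\Gamma(2a)\Gamma(2a-1)}\,\frac{\lambda^{a/2}\,{}_2F_1(a,1-a;2a\,|\,\lambda)}{\big((x_4-x_1)(x_3-x_2)\big)^{2h}},\qquad\lambda=\frac{(x_2-x_1)(x_4-x_3)}{(x_3-x_1)(x_4-x_2)}.\ee

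\subsection{Hexagon connectivity weights ($N=3$)}\label{hexsec}

There are two rotation classes. Their weights are
\begin{align}
\label{hex1}(16)(23)(45):\qquad\Pi_1&=\frac{n\I_{25}-\I_{15}-\I_{35}}{n^2-2},\\
\label{hex2}(16)(25)(34):\qquad\Pi_2&=\I_{45}.
\end{align}
By item (\ref{short}), we have $\Pi_1=\F(L_0L_2)$ and $\Pi_2=\F(L_0L_3)$. The second of these equals $\I_{45}$ by (\ref{ray}). For the first, take $s,s',s''$ in gaps $0,2,4$, so $k=l=2$, and divide (\ref{tent}) by $[2]$. This gives the conversion
\be\label{basic}\text{coefficients }1,\,-n,\,1\text{ on gaps }1,2,3\quad\longmapsto\quad L_0-DL_2+L_4.\ee
Therefore $\I_{15}-n\I_{25}+\I_{35}=\F\big(L_0(L_0-DL_2+L_4)\big)$. The terms $L_0^2$ and $L_0L_4$ vanish by item (\ref{zero}). What remains is $-D\,\Pi_1$, which proves (\ref{hex1}).

\subsection{Octagon connectivity weights ($N=4$)}\label{octsec}

There are three rotation classes. In the numbering of \cite{fsk}, their weights are
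\begin{align}
\label{oct2}(18)(27)(34)(56):\qquad\Pi_2&=\frac{n(\I_{167}-n\I_{267})+(n^2-1)(n\I_{367}-\I_{467})}{n^4-3n^2+1},\\
\label{oct3}(18)(27)(36)(45):\qquad\Pi_3&=\I_{567}-n\I_{667},\\
\label{oct1}(18)(23)(45)(67):\qquad\Pi_1&=\frac{\Sigma-(n^2-2)(n\I_{567}-n^2\I_{667})}{(n^2-2)^2},
\end{align}
where
\be\label{Sigma}\Sigma=\I_{357}-n\I_{347}+n^2\I_{337}-2n\I_{237}+2\I_{137}-n\I_{257}+n^2\I_{247}+n^2\I_{227}-n\I_{127}+\I_{157}-n\I_{147}.\ee

We first identify the relevant line integrals:
\be\label{octlines}\F(L_0L_2L_4)=\Pi_1,\qquad\F(L_0L_3L_5)=\Pi_2,\qquad\F(L_0L_4L_5)=\Pi_3,\qquad\F(L_0L_4^2)=[2]\,\Pi_3.\ee
The first two follow from item (\ref{short}). In a pairing that fits either of the last two monomials, the two rightmost lines are matched with arcs that end at $y_5$ and $y_6$. The third arc starts at $y_0$, so it ends at $y_1$ or $y_3$. It cannot end at $y_3$, for it would then enclose an arc $\{1,2\}$ with no line under it. Hence only the pairing of $\Pi_3$ fits, and (\ref{product}) gives the stated coefficients. By item (\ref{zero}), every monomial divisible by $L_0^2$, $L_5^2$, or $L_6$ gives zero.

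To prove (\ref{oct2}), apply (\ref{tent}) with $s,s',s''$ in gaps $0,3,5$, so $k=3$ and $l=2$. The coefficients on gaps $1,2,3,4$ are $[2],[2]^2,[2][3],[3]$, which are the negatives of those in the numerator of (\ref{oct2}). This numerator is therefore
\be-\F\big(L_0L_5\,([2]L_0-[5]L_3+[3]L_5)\big)=[5]\,\F(L_0L_3L_5)=[5]\,\Pi_2.\ee

To prove (\ref{oct3}), fix $u_2$ in gap $6$ and apply (\ref{ray}) to $u_3$, with $s$ in gap $4$. The coefficient is $[1]=1$ on gap $5$. On gap $6$, it is $[2]=-n$ to the left of $u_2$ and $[0]=0$ to the right. Converting $u_2$ and $u_1$ next, we obtain $\I_{567}-n\I_{667}=\F(L_0L_4L_5)=\Pi_3$.

To prove (\ref{oct1}), fix $u_2$ in gap $1$, $2$, or $3$, and apply (\ref{tent}) to $u_3$, with $s,s',s''$ in gaps $0,4,6$. Because $u_2$ has charge $-2$, we again have $k=l=2$. After division by $[2]$, the rule converts the following coefficients into $L_0-DL_4+L_6$:
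\be\begin{array}{c|ccccc}
&\ \text{gap }1\ &\ \text{gap }2\ &\ \text{gap }3\ &\ \text{gap }4\ &\ \text{gap }5\ \\\hline
u_2\text{ in gap }1\ &(1,-1)&0&1&-n&1\\
u_2\text{ in gap }2\ &1&(-n,0)&1&-n&1\\
u_2\text{ in gap }3\ &1&-n&(n^2-1,1)&-n&1
\end{array}\ee
A pair lists the coefficients to the left and to the right of $u_2$. Both orders give the same ordered integral, so the two entries add. Multiplying the rows by $1,-n,1$ and summing, we obtain exactly the eleven terms of (\ref{Sigma}). Now (\ref{basic}) converts $u_2$, and (\ref{octlines}) gives
\be\Sigma=\F\big(L_0(L_0-DL_2+L_4)(L_0-DL_4+L_6)\big)=\F(D^2L_0L_2L_4-DL_0L_4^2)=D^2\,\Pi_1+nD\,\Pi_3.\ee
Together with (\ref{oct3}), this is (\ref{oct1}).

\subsection{Rainbow connectivity weights ($N\ge2$)}\label{rainsec}

The rainbow pairing joins $x_j$ to $x_{2N+1-j}$ for every $j$. Here we take $c=2N$. The right endpoints $y_{N+1},\dots,y_{2N-1}$ have the largest possible sum, so item (\ref{tri}) gives at once
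\be\label{rainline}\Pi_{\rm rainbow}=\F(L_NL_{N+1}\cdots L_{2N-2}).\ee

The formula of \cite{fsk} uses nested Pochhammer contours $\Gamma_1,\dots,\Gamma_{N-1}$. The contour $\Gamma_m$ starts at a point $p_m\in(x_{2N-m},x_{2N-m+1})$. Let $\gamma$ be a counterclockwise loop from $p_m$ around $x_{2N-m}$, and let $\gamma'$ be one around $x_{2N-m+1},\dots,x_{2N}$ and the earlier contours. Then $\Gamma_m$ traces $\gamma'^{-1},\gamma,\gamma',\gamma^{-1}$ in this order. We continue $\Phi$ analytically from its value (\ref{QPhi}) near $(p_1,\dots,p_{N-1})$. The formula reads
\be\label{rain}\Pi_{\rm rainbow}=\Bigg(\prod_{m=1}^{N-1}\frac{K\,q^{m+3}}{4\sin(-\pi a)\sin((m+2)\pi a)}\Bigg)\,Q\oint_{\Gamma_{N-1}}\!\!\cdots\oint_{\Gamma_1}\Phi\,\rd v_1\cdots\rd v_{N-1}.\ee

To prove it, take an irrational $a\in(1/2,1)$. The loop $\gamma$ has monodromy $q^{-2}$. The exponents enclosed by $\gamma'$ sum to $-a(m-1)+2a(m-1)+3a-2$, so $\gamma'$ has monodromy $\mu=q^{2m+4}$. Hence
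\be\oint_{\Gamma_m}=(\mu^{-1}-1)\int_\gamma+\mu^{-1}(q^{-2}-1)\int_{\gamma'}.\ee
We flatten the contours onto the real axis, beginning with $\Gamma_1$. Let $\theta$ be the total charge of the points $x_l$ and the variables $v_1,\dots,v_{m-1}$ that lie in $(p_m,v_m)$, with $\theta=0$ if $v_m<p_m$. The loop $\gamma$ gives the coefficient $q^{-2}-1$ on $(x_{2N-m},p_m)$, and $\gamma'$ gives $q^{-\theta}-\mu q^\theta$ on $(p_m,x_{2N})$. Thus $\Gamma_m$ becomes the interval $(x_{2N-m},x_{2N})$ with the coefficient
\be\label{flat}(1-q^{-2})(q^\theta-\mu^{-1}q^{-\theta})=\frac{4\sin(-\pi a)\sin((m+2)\pi a)}{q^{m+3}}\bigg([\theta+1]-\frac{[m+1]}{[m+2]}\,[\theta]\bigg),\ee
where we have used $[m+2+\theta]=[m+2][\theta+1]-[m+1][\theta]$. The first factor on the right cancels the $m$th prefactor in (\ref{rain}), apart from $K$.

We now change variables by (\ref{change}) and apply (\ref{ray}) to $u_{N-1},u_{N-2},\dots,u_1$ in turn. For $u_m$, the coefficients $[\theta+1]$ and $[\theta]$ are those of lines in gaps $2N-m-1$ and $2N-m$ respectively. So the right side of (\ref{rain}) equals
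\be\F\Bigg(\prod_{m=1}^{N-1}\bigg(L_{2N-m-1}-\frac{[m+1]}{[m+2]}\,L_{2N-m}\bigg)\Bigg).\ee
If a monomial uses the second term of the $m$th factor, then the first $m$ factors supply $m$ lines to the right of $y_{2N-m}$. Such a monomial vanishes by item (\ref{zero}). Only (\ref{rainline}) survives. Since the integral in (\ref{rain}) is entire in $a$, the identity theorem extends (\ref{rain}) to all $\kappa\in(0,8)$.

\section{Summary}\label{summary}

We have proved the formulas of \cite{fsk} from two elementary calculations, the collision rule (\ref{collide}) and the identity (\ref{cauchy}). Each formula equals a single absolutely convergent integral $\F(L_\vartheta)$. The monomial is $L_0$ for the rectangle, $L_0L_2$ or $L_0L_3$ for the hexagon, $L_0L_2L_4$, $L_0L_3L_5$, or $L_0L_4L_5$ for the octagon, and $L_N\cdots L_{2N-2}$ for the rainbow. The denominators $n^2-2$ and $n^4-3n^2+1$ come only from the coefficient $[k+l]$ in (\ref{tent}), which explains why they produce no poles. This establishes item \ref{main1}, and appendix \ref{strip} completes item \ref{main2}. For arbitrary $N$, equations (\ref{product}) and (\ref{allN}) give all of the weights, with no exceptional values of $\kappa$.

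\appendix

\section{Verification of the differential equations}\label{pde}

Here we show that $\F=YV$ satisfies (\ref{null}, \ref{ward}), following the method of \cite{dub}. Let $h_k=ae_k^2/4+(a-1)e_k/2$, which equals $h$ for a point $y_j$ and $1$ for a variable $u_r$. With sums over all of the points $z_k$, we define
\be\mathcal D_j=\frac1a\partial_j^2+\sum_{k\ne j}\bigg(\frac{\partial_k}{z_k-z_j}-\frac{h_k}{(z_k-z_j)^2}\bigg),\qquad\W_p=\sum_k\big(z_k^{p+1}\partial_k+(p+1)h_kz_k^p\big),\qquad P_p=\sum_ke_kz_k^p,\ee
where $z_j=y_j$ in $\mathcal D_j$. From $\partial_k\log f=(a/2)\sum_{l\ne k}e_ke_l/(z_k-z_l)$ and $P_0=1$, we find
\be\label{ids}\mathcal D_jf=0,\quad\W_{-1}f=0,\quad\W_0f=hf,\quad\W_1f=2hP_1f,\quad\W_2f=\Big(\frac a4P_1^2+\frac{4a-3}2P_2\Big)f.\ee
The last two identities give
\be\label{W12}(\W_1^2-a\W_2)f=(a-1)(2a-1)(P_1^2-P_2)f.\ee

The right side of (\ref{W12}) is a total derivative. To see this, consider the rational function
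\be R(w)=\prod_k(w-z_k)^{e_k}=w-P_1+\frac{P_1^2-P_2}{2w}+O(w^{-2}),\qquad w\to\infty.\ee
Its residue at $u_r$ is $\partial_{u_r}R_r$, where $R_r=\prod_{z_k\ne u_r}(u_r-z_k)^{e_k}$. Since $\partial_{u_r}\log f=-a\,\partial_{u_r}\log R_r$, summing the residues yields
\be\sum_r\partial_{u_r}(fR_r)=(1-a)f\sum_r\partial_{u_r}R_r=\frac{1-a}2\,(P_1^2-P_2)f.\ee
The terms of $\mathcal D_j$ and $\W_p$ with $z_k=u_r$ are total derivatives too, namely $\partial_{u_r}\circ(u_r-y_j)^{-1}$ and $\partial_{u_r}\circ u_r^{p+1}$.

Keep the lines fixed and distinct while the $y_j$ vary slightly. Every expression above is then $f$ times a function of polynomial growth, with degree independent of $a$. For large $a$, the bound (\ref{bound}) lets us differentiate under the integral sign, and all total derivatives integrate to zero. With the sums now restricted to the points $y_k$, we obtain
\be\label{Veqs}\mathcal D_jV=\W_{-1}V=(\W_0-h)V=(\W_1^2-a\W_2)V=0.\ee
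Because $V$ is jointly holomorphic in $a$ and the $y_j$, these equations persist for $\re a>1/2$.

It remains to return to the variables $x_j$. For $j\ne c$, the chain rule gives $\partial_{x_j}(YV)=Y(y_j^2\partial_j+2hy_j)V$, and also $\partial_{x_c}(YV)=-Y\W_1V$. Using $x_k-x_j=(y_k-y_j)/y_jy_k$ and $2+4h=3a$, we find that the left side of (\ref{null}) equals
\be Y\big(y_j^4\mathcal D_j+y_j^3\W_{-1}+y_j^2(\W_0-h)\big)V\quad(j\ne c),\qquad Y\big(a^{-1}\W_1^2-\W_2\big)V\quad(j=c).\ee
The first identity in (\ref{ward}) holds because $YV$ depends only on differences. With the origin placed at $x_c$, the other two expressions in (\ref{ward}) are $-Y(\W_0-h)V$ and $Y\W_{-1}V$. All of these vanish by (\ref{Veqs}).

\section{The formulas at non-real $\kappa$}\label{strip}

Section \ref{analysis} shows that the formulas have only removable singularities for $\re a>1/2$. This region is the disk $|\kappa-4|<4$, and it contains all real points of the strip $0<\re\kappa<8$. To finish item \ref{main2}, it therefore suffices to show that each formula is meromorphic in $a\in\mathbb C$ with only real poles. This is clear for the prefactors and for (\ref{rain}). For the integrals (\ref{Idef}) it is standard (compare \cite{suss}), and we include the argument.

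Such an integral runs over a compact polytope of dimension $d=N-1$. Its integrand is a product of affine functions $\ell$, nonnegative on the polytope, raised to the powers $-a$, $2a$, or $3a-2$. Subdivide the polytope barycentrically. Each simplex has vertices $b_0,\dots,b_d$ at the barycenters of an increasing chain of faces, and we parameterize it by
\be v=b_0+\sum_{k=1}^dw_1\cdots w_k\,(b_k-b_{k-1}),\qquad w\in[0,1]^d.\ee
The Jacobian is a constant times a monomial. If $k$ is the first index with $\ell(b_k)>0$, then $\ell$ is positive at all later vertices as well. So $\ell(v)$ is $w_1\cdots w_k$ times a polynomial that is positive on the closed cube. Each simplex thus contributes
\be\int_{[0,1]^d}\varphi(w,a)\prod_kw_k^{\alpha_ka+\beta_k}\,\rd w,\ee
where $\alpha_k$ and $\beta_k$ are integers, and $\varphi$ is smooth in $w$, entire in $a$, and positive for real $a$. Convergence for $1/2<a<1$ forces $\beta_k>-1$ whenever $\alpha_k=0$. Repeated integration by parts in the remaining variables continues the integral to all $a\in\mathbb C$. Poles occur only where some $\alpha_ka+\beta_k$ with $\alpha_k\ne0$ is a negative integer, and every such $a$ is real.

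\end{document}
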